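\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bT{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sharp constants for the Hessian]
{Nonlinear diffusion and sharp constants in estimates of the full
Hessian for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Hilbert--Schmidt norm of the Hessian for parabolic
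equations whose matrix of coefficients depends only on time and
dominates the identity. For $1<p\le2$ and $d\ge3$ the best constant in
the $L_p$-estimate is $(p-1)^{-1}\sqrt{1-p(2-p)/d}$. As $p\to\infty$ it
is asymptotic to $p/\sqrt2$, uniformly in $d\ge2$. For free terms
bounded by one, a dimension-free estimate of $\exp(\beta|D^2u|)$ holds
if and only if $\beta<\sqrt2$. The last two facts come from a functional
that is monotone along an auxiliary nonlinear diffusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the best constant $H_p(d)$ in the estimate
$\|D^2u\|_{L_p}\le H_p(d)\|f\|_{L_p}$ for the problem
\begin{equation}\label{eq}
\partial_tu=a^{ij}(t)D_{ij}u+f\quad\text{in }(0,T)\times\bR^d,
\qquad u(0,\cdot)=0,
\end{equation}
where $a(t)\ge I$ and the Hessian is measured in the Hilbert--Schmidt
norm. Krylov and Priola \cite[Theorem 3.1]{KP} proved that the second
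derivative in one fixed direction obeys the same $L_p$-estimate as for
the one-dimensional heat equation. They do not compute the constant, and
summing their estimate over the entries of the Hessian produces a factor
growing with $d$. We treat all entries at once. We find $H_p(d)$ exactly
for $p\le2$, $d\ge3$, and to leading order, uniformly in $d\ge2$, as
$p\to\infty$.

Section \ref{s2} is preparatory. There we adapt a recent technique from
the theory of singular integrals to the heat equation and obtain the
bound $p^*-1$, where $p^*=\max(p,p/(p-1))$.

Section \ref{s3} contains the main results. Theorem \ref{t1} gives the
value of $H_p(d)$ for $p\le2$. Theorem \ref{t2} gives the exact range of
exponential integrability of the Hessian when $f$ is bounded. Theorem
\ref{t3} shows that $H_p(d)\sim p/\sqrt2$, so that for large $p$ the
bound $p^*-1$ is not optimal even among bounds independent of $d$. In
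the same section we reduce everything to the heat equation and give the
examples that prove sharpness. The upper bounds are proved in Sections
\ref{s4}, \ref{s5}, and \ref{s6}. We do not determine $H_p(d)$ for a
given finite $p>2$; this and an extension to non-local operators are
discussed in Section \ref{s7}.

The ideas we borrow are the following. The reduction to the heat
equation by random shifts is the method of \cite{KP}, in the older
Wiener process version recalled there; see also \cite{MMP}. Section
\ref{s2} rests on a decomposition going back to Br\'ezis and Strauss
\cite{BS}. Ouyang, Spector, and Stockdale \cite{OSS} used such a
decomposition for the Riesz transforms. Ba\~nuelos, Hormozi, and Volberg
\cite{BHV} derived from it the weak type $(1,1)$ bound $2\sqrt{1-1/d}$
for $D^2\Delta^{-1}$. Combining an obstacle problem with Burkholder's
function \cite{Bu} and an integration over levels \cite{BM} is the way
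the Iwaniec conjecture was settled in \cite{Ag}; see also the
introduction of \cite{BHV}. We claim no novelty for this scheme. Lemma
\ref{major} extends to the parabolic setting an inequality of the kind
studied by Boros, Janakiraman, and Volberg \cite{BJV}. Example
\ref{stairs} is a staircase laminate as in Boros, Sz\'ekelyhidi, and
Volberg \cite{BSV}, where our lower bound for $p\ge2$ is essentially
contained. For parabolic equations the best explicit bound we know of in
the literature is that of Egert, Giesselmann, and Hoffmann \cite{EGH}.
It holds for general symmetric contraction semigroups, and for the heat
equation it estimates $\Delta u$ with the constant
$p^*+p^*/(2p^*-2)$.

For large $p$ a different argument is needed. The matrices $ll^*$,
$|l|=1$, form a set with circumradius $\sqrt{1-1/d}$ and diameter
$\sqrt2$. The scheme of Section \ref{s2} starts from a single
$L_2$-estimate and can only detect the radius, whereas the true growth
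rate is half the diameter. Following a Bellman function along the heat
flow, as in Nazarov and Volberg \cite{NV}, is a familiar way to treat
elliptic problems, but in our case $\partial_t$ creates a term without a
sign. The main new point of the paper is that this term can be absorbed,
with no loss in the exponent, if the free term evolves by a suitable
\emph{nonlinear} diffusion.

Throughout, $T\in(0,\infty)$, $Q=(0,T)\times\bR^d$, and $\|\cdot\|_p$ is
the norm in $L_p(Q)$. The symbols $D$, $D^2$, $\Delta$, $\Div$ refer to
$x$ only. By $\bS$ we denote the space of symmetric $d\times d$ matrices
with $\langle Y,Z\rangle=\tr YZ$ and $|Y|^2=\langle Y,Y\rangle$. As in
\cite{KP}, free terms are taken from the class $\cB$ of real Borel
functions $f$ on $Q$ that are smooth in $x$, are bounded together with
each $x$-derivative, and vanish for $x$ outside a ball. We set
$$
\Psi(y)=e^y-1-y .
$$
The letter $N$ stands for \emph{absolute} constants, not always the
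same.

\section{Multidimensional heat equation}\label{s2}

Fix $\rho>0$ and set $L=\rho\partial_t-\Delta$. Let $\cW$ be the space
of $\bR^n$-valued $v$ such that $v,\partial_tv,Dv,D^2v\in L_2(Q)$ and
$v(0,\cdot)=0$. The operator $L$ is an isomorphism of $\cW$ onto
$L_2(Q)$, and integration by parts gives
\begin{equation}\label{energy}
\rho^2\|\partial_tv\|_2^2+\|\Delta v\|_2^2\le\|Lv\|_2^2,\qquad
\|D^2v\|_2=\|\Delta v\|_2 .
\end{equation}
For $\rho=1$ the inverse of $L$ is denoted by $\cR$. If $f\in\cB$, then
$D^2\cR f=\cR D^2f$ and $\partial_t\cR f$ belong to every $L_p(Q)$.

\begin{lemma}\label{decomp}
Let $g\in L_2(Q)$ be $\bR^n$-valued and $\lambda>0$. Then $g=Lw+\mu$,
where $w\in\cW$, $|\mu|\le\lambda$, and for $\Omega=\{w\ne0\}$ we have
$$
|\mu|=\lambda\ \text{ on }\Omega,\qquad
\lambda|\Omega|\le\int_\Omega|g|<\infty .
$$
\end{lemma}

Proof. The map $\gamma_m(z)=\lambda z/\max(|z|,1/m)$ is Lipschitz and is
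the gradient of a nonnegative convex function vanishing at $0$. Hence
\begin{equation}\label{kato}
\int_QLv\cdot\gamma_m(v)\ge0,\qquad v\in\cW .
\end{equation}
Successive approximations yield $w_m\in\cW$ with
$Lw_m+\gamma_m(w_m)=g$. By \eqref{kato},
$\|\gamma_m(w_m)\|_2\le\|g\|_2$, so the $w_m$ are bounded in $\cW$.
Along a subsequence, $w_m\to w$ weakly in $\cW$ and almost everywhere,
and $\gamma_m(w_m)\to\mu$ weakly in $L_2(Q)$. Then $g=Lw+\mu$,
$|\mu|\le\lambda$, and $\mu=\lambda w/|w|$ on $\Omega$. In particular
$|\Omega|<\infty$. Taking $v=w$ in \eqref{kato} and letting $m\to\infty$
we get $\int_\Omega(g-\mu)\cdot\mu\ge0$, which implies the last
assertion. \qed

\begin{lemma}\label{burk}
Let $1<p<2$ and $k=1/(p-1)$. Let $Zv$ be a vector whose components are
linear combinations, with constant coefficients, of the components of
$\partial_tv$ and $D^2v$. Assume that $\|Zv\|_2\le\|Lv\|_2$ for all
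$v\in\cW$. If $u\in\cW$ and $Lu,Zu\in L_p(Q)$, then
$$
\int_Q(|Zu|-k|Lu|)(|Zu|+|Lu|)^{p-1}\le0 .
$$
\end{lemma}

Proof. Write $\xi=|Lu|$, $\zeta=|Zu|$, $r=\xi+\zeta$, and put
$$
U_\lambda=\zeta^2-\xi^2\ \text{ if }r\le\lambda,\qquad
U_\lambda=\lambda^2-2\lambda\xi\ \text{ if }r>\lambda .
$$
The second expression minus the first equals $(\lambda-\xi)^2-\zeta^2$.
Therefore $U_\lambda\le\lambda^2-2\lambda\xi$ everywhere, and
$U_\lambda\le\zeta^2-\xi^2$ where $\xi\le\lambda$.

Apply Lemma \ref{decomp} to $g=Lu$ and set $v=u-w$, so that $Lv=\mu$.
Almost everywhere outside $\Omega$ the derivatives $\partial_tw$, $D^2w$
vanish, so there $Lu=\mu$ and $Zu=Zv$. Thus
$$
\int_{Q\setminus\Omega}U_\lambda
\le\int_{Q\setminus\Omega}(|Zv|^2-|\mu|^2)
\le\int_\Omega|\mu|^2=\lambda^2|\Omega|,
$$
while
$\int_\Omega U_\lambda\le\lambda^2|\Omega|-2\lambda\int_\Omega\xi
\le-\lambda^2|\Omega|$. Hence $\int_QU_\lambda\le0$. Finally,
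$$
\int_0^\infty U_\lambda\,\lambda^{p-3}\,d\lambda
=\frac2{p(2-p)}(\zeta-k\xi)r^{p-1},
$$
and Fubini's theorem applies since $|U_\lambda|\le2r\min(r,\lambda)$.
\qed

\begin{corollary}\label{rough}
For $1<p<\infty$ and $f\in\cB$ we have
$\|D^2\cR f\|_p\le(p^*-1)\|f\|_p$.
\end{corollary}

Proof. For $p=2$ use \eqref{energy}. For $p<2$, Burkholder's inequality
$$
\zeta^p-k^p\xi^p\le p^{2-p}(\zeta-k\xi)(\zeta+\xi)^{p-1},
\qquad\xi,\zeta\ge0
$$
(the case $\tau=0$ of Lemma \ref{major}) turns Lemma \ref{burk} into
$\|Zu\|_p\le k\|Lu\|_p$, and we take $Z=D^2$. For matrix-valued $v$ we
may also take $Zv=D_{ij}v^{ij}$, because
$\|D_{ij}v^{ij}\|_2\le\|\Delta v\|_2$ by Plancherel's theorem. Up to the
change $t\to T-t$, the operator $F\mapsto D_{ij}\cR F^{ij}$ is the
adjoint of $D^2\cR$. This covers $p>2$. \qed

\section{Time dependent coefficients. Main results}\label{s3}

Let $a(t)$ be a Borel $\bS$-valued function such that $a(t)\ge I$ and
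$\int_0^T\tr a\,dt<\infty$. For $f\in\cB$ let $u$ be the solution of
\eqref{eq} from \cite[Theorem 3.1]{KP}. It is given by
$u(t)=\int_0^t\Gamma_{s,t}*f(s)\,ds$, where $\Gamma_{s,t}$ is the
centered Gaussian density with covariance $2\int_s^ta$. We denote by
$H_p(d)$ the least constant such that
$$
\|D^2u\|_p\le H_p(d)\|f\|_p
$$
for all these $a$ and $f$.

\begin{theorem}\label{t1}
If $1<p\le2$ and $d\ge3$, then
$$
H_p(d)=\frac1{p-1}\Big(1-\frac{p(2-p)}d\Big)^{1/2}.
$$
\end{theorem}

\begin{theorem}\label{t2}
Let $\delta\in(0,1]$ and $\beta=(2^{-1/2}+\delta)^{-1}$. Then, for any
$d$, any $a$, and any $f\in\cB$ with $|f|\le1$,
\begin{equation}\label{exp}
\int_Q\Psi(\beta|D^2u|)\le\exp(N\delta^{-8})\int_Qf^2 .
\end{equation}
For $\beta=\sqrt2$ no finite constant can stand on the right, even if
$d\ge2$ is fixed and $a=I$.
\end{theorem}

\begin{theorem}\label{t3}
If $2\le p<\infty$ and $d\ge2$, then
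$$
\Big(\frac{(p-1)^2+1}2\Big)^{1/2}\le H_p(d)
\le\min\Big(p-1,\ \frac p{\sqrt2}+Np^{8/9}\Big).
$$
In particular, $H_p(d)/p\to1/\sqrt2$ as $p\to\infty$, uniformly in
$d\ge2$.
\end{theorem}

\begin{lemma}\label{shift}
It suffices to prove the upper bounds in these theorems for $a=I$.
\end{lemma}

Proof. Let $b_t=\int_0^t(2a(s)-2I)^{1/2}\,dw_s$, where $w_s$ is a
$d$-dimensional Wiener process. For each trajectory the function
$\tilde f(t,x)=f(t,x-b_t)$ belongs to $\cB$ and has the same distribution
on $Q$ as $f$. The increment $b_t-b_s$ is Gaussian with covariance
$2\int_s^t(a-I)$, so
$$
D^2u(t,x)=E\,(D^2\cR\tilde f)(t,x+b_t).
$$
By Jensen's inequality,
$\int_Q\phi(|D^2u|)\le E\int_Q\phi(|D^2\cR\tilde f|)$ for every convex
increasing $\phi\ge0$. \qed

\medskip
We now prove the lower bounds. Let $v\in C_0^\infty(\bR^d)$, and let
$\chi\in C_0^\infty(0,T)$ satisfy $0\le\chi\le1$ and equal one on an
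interval of length $T/2$. Take $a=I$ and $u=\chi(t)n^{-2}v(nx)$, and let
$n\to\infty$. This gives
\begin{equation}\label{ell}
\|D^2v\|_{L_p(\bR^d)}\le H_p(d)\|\Delta v\|_{L_p(\bR^d)} .
\end{equation}
In the same way, if \eqref{exp} holds for some $\beta$ with a constant
$C$, then
\begin{equation}\label{ellexp}
\int_{\bR^d}\Psi(\beta|D^2v|)\le2C\int_{\bR^d}|\Delta v|^2
\quad\text{whenever }|\Delta v|<1 .
\end{equation}

\begin{example}\label{radial}
Take a nonzero $\eta\in C_0^\infty(\bR)$ and set
$v(x)=\int_{|x|}^\infty r^{1-d/p}\eta(\varepsilon\ln r)\,dr$. Then
$v\in C_0^\infty(\bR^d)$, and $-|x|^{d/p}D^2v$ has the eigenvalue $\eta$
with multiplicity $d-1$ and the eigenvalue
$(1-d/p)\eta+\varepsilon\eta'$. Letting $\varepsilon\downarrow0$ in
\eqref{ell} we find
$$
H_p^2(d)\ge\frac{d-1+(1-d/p)^2}{d^2(1-1/p)^2}
=\frac{1-p(2-p)/d}{(p-1)^2},
$$
which is the lower bound in Theorem \ref{t1}.
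\end{example}

\begin{remark}
For large $d$ the radial eigenvalue dominates in this example. So for
$p\le2$ the best constant independent of $d$ equals $1/(p-1)$, and it
stays the same if $|D^2u|$ is replaced by $\max_{|l|=1}|D_l^2u|$.
\end{remark}

\begin{example}\label{stairs}
Let $d\ge2$. Suppose that $D^2v$ equals a constant matrix $B$ on a
bounded open set $O$, and let $c_-<0<c_+$. Add to $v$ the function
$n^{-2}\eta(x)\phi(nx^i)$. Here $\eta\in C_0^\infty(O)$, $0\le\eta\le1$,
and $\eta=1$ on most of $O$. The function $\phi$ is smooth and periodic,
$c_-\le\phi''\le c_+$, and $\phi''=c_\pm$ on two intervals filling most
of the period. On $O$ the new Hessian stays within $O(1/n)$ of the
segment with the end points $B+c_\pm e_ie_i^*$. It equals these end
points on open sets whose relative measures are as close as we wish to
$|c_\mp|/(c_+-c_-)$. We call this splitting the $i$th diagonal entry by
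$(c_-,c_+)$.

Fix $R>1$, a continuous function $r(y)>0$ on $[0,\infty)$, and a small
$\varepsilon$ such that $R/\varepsilon$ is an integer. Put
$B_y=\operatorname{diag}(y,-y,0,\dots,0)$ and start with $v=0$ on
$(0,1)^d$. For $y=0,\varepsilon,\dots,R-\varepsilon$ do the following on
the set where the Hessian has been made equal to $B_y$. Split the first
entry by $(-r(y),\varepsilon)$. Where it has increased, split the second
entry by $(-\varepsilon,r(y)-\varepsilon)$. We arrive at
$B_{y+\varepsilon}$, except on a portion
$2\varepsilon/r(y)+O(\varepsilon^2)$ of the set, on which the trace is
$\pm r(y)$ and which is not touched again.

Let $\varepsilon\downarrow0$ and make the splittings increasingly
accurate. We obtain $v_j\in C_0^\infty((0,1)^d)$ with uniformly bounded
Hessians such that $\limsup_j\sup|\Delta v_j|\le\max_{[0,R]}r$.
Moreover, the distribution of $(|\Delta v_j|,|D^2v_j|)$ on the cube
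converges to the law of the pair equal to
$$
\big(r(y),\sqrt{y^2+(y-r(y))^2}\,\big)\ \text{ if }y<R,\qquad
(0,\sqrt2R)\ \text{ if }y\ge R,
$$
where $y$ is now random and $P(y>z)=\exp(-2\int_0^zr^{-1}(s)\,ds)$.

First take $r(y)=(2/p)\max(y,1)$. On $(1,\infty)$ the density of $y$ is
a multiple of $y^{-p-1}$, so $E\,r^p(y)I_{1<y<R}\to\infty$ as
$R\to\infty$. For $1<y<R$ the ratio of the second component to the first
is $((p/2)^2+(p/2-1)^2)^{1/2}$. By \eqref{ell} we get the lower bound in
Theorem \ref{t3}.

Next take $r\equiv1$. Then $y$ has density $2e^{-2y}$, while
$\sqrt2\sqrt{y^2+(y-1)^2}\ge2y-1$. Hence
$\lim_j\int\Psi(\sqrt2|D^2v_j|)\ge2R/e-N$. After multiplying the $v_j$
by numbers tending to one we have $|\Delta v_j|<1$. Since $R$ is
arbitrary, \eqref{ellexp} fails for $\beta=\sqrt2$. This proves the last
assertion of Theorem \ref{t2}.
\end{example}

\section{Proof of Theorem \ref{t1}}\label{s4}

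We are going to apply Lemma \ref{burk} to the solution of the usual heat
equation, but with $\rho\ne1$. The following inequality pays for the
discrepancy.

\begin{lemma}\label{major}
Let $1<p<2$, $k=1/(p-1)$, $0\le\tau\le1/2$, and $K=(k^2+\tau)^{1/2}$.
For $z,v\in\bR$ and $\zeta\ge|v|$ set
$$
X=z+\tau K^{-2}v,\qquad y=\big(\zeta^2-v^2+\tau(z+v)^2\big)^{1/2}.
$$
Then
\begin{equation}\label{maj}
y^p-K^p|X|^p\le pkK^{p-2}(\zeta-k|z|)
\Big(\frac{\zeta+|z|}{k+1}\Big)^{p-1}.
\end{equation}
\end{lemma}

Proof. By symmetry and homogeneity we may assume that $z\ge0$ and
$\zeta+z=k+1$. Write $z=1+\xi$, $\zeta=k-\xi$, $X=1+\chi$, and
$q=p-1=1/k$. The right-hand side of \eqref{maj} is then
$-pk(k+1)K^{p-2}\xi$.

Since $|X|\le z+\zeta=1+k$, we have $|1+r\chi|\le1+rk$ for $r\in[0,1]$.
By Taylor's formula and Jensen's inequality,
$$
|X|^p-1-p\chi=pq\chi^2\int_0^1(1-r)|1+r\chi|^{q-1}dr
\ge\frac{pq}2\Big(1+\frac k3\Big)^{q-1}\chi^2 .
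$$
By concavity, $y^p\le K^p+(p/2)K^{p-2}(y^2-K^2)$. Also
$K^2\chi=k^2\xi+\tau(\xi+v)$, whence
$$
y^2-K^2-2K^2\chi=-2k(k+1)\xi+\Lambda,\qquad
\Lambda:=\xi^2-v^2+\tau(\xi+v)^2 .
$$
These three relations reduce \eqref{maj} to
\begin{equation}\label{need}
\Lambda\le qK^2(1+k/3)^{q-1}\chi^2 .
\end{equation}
Put $m=\tau q^2$. Then $K^2=k^2(1+m)$ and $(1+m)\chi=(1+m)\xi+mv$, and
expanding shows that
$$
(1+m)^2\chi^2-(1-\tau+2m)\Lambda
=\big((m-\tau)\xi+(1+m-\tau)v\big)^2\ge0 .
$$
So \eqref{need} holds if $q(1+k/3)^{1-q}\le(1-\tau+2m)/(1+m)$. The last
fraction decreases in $\tau$, so we only have to treat $\tau=1/2$, that
is, to check that
\begin{equation}\label{num}
q\Big(1+\frac k3\Big)^{1-q}\le\frac{1+2q^2}{2+q^2}
=\frac{1+2q}3-\frac{(1-q)^2(2q-1)}{3(2+q^2)} .
\end{equation}
By Taylor's formula, for some $\theta\in(0,k/3)$ the left-hand side
equals
$$
\frac{1+2q}3-\frac{1-q}{18}(1+\theta)^{-1-q}.
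$$
This settles \eqref{num} for $q\le1/2$. If $q>1/2$, then $\theta<2/3$
and the term subtracted here is at least $(1-q)/50$. The term subtracted
in \eqref{num} is at most $(1-q)/54$, because $(1-q)(2q-1)\le1/8$ and
$2+q^2\ge9/4$. \qed

\medskip
{\bf Proof of Theorem \ref{t1}}. In view of Example \ref{radial}, Lemma
\ref{shift}, and \eqref{energy}, it remains to estimate $u=\cR f$ for
$p<2$. Take $\tau=1/(d-1)\le1/2$, $\rho=K^2/k^2$, and
$$
Zw=\big(\sqrt{1+\tau}\,(D^2w-d^{-1}I\Delta w),\ \rho\partial_tw\big).
$$
Then $|Zw|^2=(1+\tau)|D^2w|^2-\tau(\Delta w)^2+\rho^2(\partial_tw)^2$,
so \eqref{energy} gives $\|Zw\|_2\le\|Lw\|_2$ on $\cW$. In Lemma
\ref{major} put
$$
z=-Lu=\Delta u-\rho\partial_tu,\qquad v=\rho\partial_tu,\qquad
\zeta=|Zu| .
$$
With this choice $X=\Delta u-\partial_tu=-f$ and
$y^2=(1+\tau)|D^2u|^2$. We integrate \eqref{maj} over $Q$ and use Lemma
\ref{burk} to get
$$
H_p^2(d)\le\frac{k^2+\tau}{1+\tau}=\frac{1-p(2-p)/d}{(p-1)^2},
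$$
as claimed. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

The monotone functional has the form
$\int e^{A(D^2u)}\Phi(\Delta u-\partial_tu)$, up to a regularization in
$t$. We first construct $\Phi$ and $A$.

\begin{lemma}\label{ode}
Let $\sigma>0$, $c\in\bR$, $S=(\sigma^2+c^2)^{1/2}$, and
$$
\Phi(z)=(1-S|z|)e^{S|z|-cz},\qquad|z|<1/S .
$$
Then $\Phi\in C^2$, $\Phi''<0$, and there is a continuous function
$\kappa(z)>0$ such that
\begin{equation}\label{odeineq}
|2\Phi'+\theta(\Phi+\kappa)|\le2\sqrt{-\kappa\Phi''}
\quad\text{whenever }|\theta-c|\le\sigma .
\end{equation}
\end{lemma}

Proof. Put $g=-S^2z/(1-S|z|)$, $\gamma=|g|$, and $c'=c\sign g$. Direct
differentiation gives
$$
\Phi'/\Phi=g-c,\qquad-\Phi''/\Phi=\sigma^2+2\gamma(S+c')>0 .
$$
Let $\mu=\max(\sigma+c',-c')\ge\sigma/2$ and
$\kappa=(1+2\gamma/\mu)\Phi$. This function is continuous because
$\gamma=0$ where $g$ changes sign. Since $\mu+c'\ge0$,
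$$
\frac{|2\Phi'+\theta(\Phi+\kappa)|}{2\Phi}
=\Big|g+\frac{c\gamma}\mu+(\theta-c)\Big(1+\frac\gamma\mu\Big)\Big|
\le\sigma+\gamma\,\frac{\mu+c'+\sigma}\mu .
$$
We need the square of the last expression to be at most
$(1+2\gamma/\mu)(\sigma^2+2\gamma(S+c'))$. Comparing the coefficients of
$\gamma$ and $\gamma^2$, we see that it is enough to have
$$
\sigma(\mu+c')\le\mu(S+c'),\qquad(\mu+c'+\sigma)^2\le4\mu(S+c').
$$
If $c'\ge-\sigma/2$, then $\mu=\sigma+c'\le S+c'$, and the left-hand
sides are $\mu^2-c'^2$ and $4\mu^2$. If $c'<-\sigma/2$, then $\mu=|c|$,
and the left-hand sides are $0$ and $\sigma^2=(S+\mu)(S+c')$, where
$S\le\sqrt5\mu\le3\mu$. In both cases the two inequalities hold. \qed

\medskip
The next function replaces $|Y|$. The eigenvalues of its gradient are
confined to a prescribed interval. Property (iii) is what makes our
estimates independent of $d$.

\begin{lemma}\label{gauge}
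Let $\delta\in(0,1]$, $\theta_-\le0\le\theta_+$, and
$M=36^2\delta^{-8}$. There is a smooth convex function $A$ on $\bS$ with
the following properties.

{\rm(i)} $A\ge A(0)=0$, and $A(Y)\ge|Y|-M$ if the eigenvalues of $Y$ lie
in $[\theta_-|Y|,\theta_+|Y|]$.

{\rm(ii)} The eigenvalues of the gradient $A'(Y)$ lie in
$[\theta_--3\delta,\theta_++3\delta]$.

{\rm(iii)} If $u(x)$ is smooth, $Y=D^2u$, and $J=A'(Y)$, then
$$
|\Div J|^2\le\delta^2\Big(|D[A(Y)]|^2+\sum_k\langle D_kJ,D_kY\rangle\Big).
$$
\end{lemma}

Proof. Take a smooth $F$ on $\bR$ with $F(0)=F'(0)=0$, $0\le F''\le1$,
and $|F'''|\le2/\delta$, such that $F''=1$ on $[\theta_-,\theta_+]$ and
$F''=0$ outside $[\theta_--\delta,\theta_++\delta]$. Write
$|Y|_*^2=|Y|^2+(\tr Y)^2$ and define
$$
G(\nu,Y)=\nu\tr F(Y/\nu)+\frac\nu2+\frac{M^2+\delta^2|Y|_*^2}{2\nu},
\qquad A(Y)=\min_{\nu>0}G(\nu,Y)-M .
$$
The function $\tr F(\cdot)$ is smooth and convex on $\bS$, so each term
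of $G$ is smooth and jointly convex. Also $G_{\nu\nu}>0$, and
$G\to\infty$ as $\nu\to0$ or $\nu\to\infty$. Hence the minimizer
$\nu=\nu(Y)$ is smooth, and $A$ is smooth and convex.

We have $G\ge\nu/2+M^2/(2\nu)\ge M=G(M,0)$. Furthermore,
$F(w)\ge jw-j^2/2$ for $j\in[\theta_-,\theta_+]$. Taking for $j$ and $w$
the corresponding eigenvalues of $Y/|Y|$ and $Y/\nu$, we get
$\nu\tr F(Y/\nu)\ge|Y|-\nu/2$ for $Y\ne0$ as in (i). This proves (i).

Set $W=Y/\nu$ and $m=M/\nu$. The equation $G_\nu=0$ reads
\begin{equation}\label{stat}
m^2+\delta^2|W|_*^2+2\langle F'(W),W\rangle-2\tr F(W)=1,
\end{equation}
and the gradient of $A$ is
\begin{equation}\label{grad}
J=F'(W)+\delta^2(W+I\tr W).
\end{equation}
Since $wF'(w)\ge F(w)\ge0$, it follows from \eqref{stat} that
\begin{equation}\label{bounds}
\nu\ge M,\qquad|W|_*\le1/\delta,\qquad\langle J,W\rangle+m^2\ge1/2 .
\end{equation}
The range of $F'$ lies in $[\theta_--\delta,\theta_++\delta]$, so
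\eqref{grad} and \eqref{bounds} give (ii). As $|F'(w)|\le|w|$, they also
give $|\langle J,H\rangle|\le2|H|_*/\delta$ for $H\in\bS$.

Now let $Y=D^2u$, and regard $\nu,m,W,A$ as functions of $x$. Denote by
$P^2$ the expression in parentheses in (iii), and put $\eta=P/\sqrt M$.
Because $G_\nu(\nu(Y),Y)\equiv0$, the number
$\langle D_kJ,D_kY\rangle$ is the second derivative of $G$ in the
direction $(D_k\nu,D_kY)$. Keeping only the last term of $G$, we bound it
from below by $\nu(|D_km|^2+\delta^2|D_kW|_*^2)$. Therefore
$$
|Dm|\le\eta,\qquad|DW|_*\le\eta/\delta,\qquad|DA|/\nu\le\eta .
$$
From $D_kA=\langle J,D_k(\nu W)\rangle$ and $D_k(\nu m)=0$ we get
$$
\big(\langle J,W\rangle+m^2\big)\frac{D_k\nu}\nu
=\frac{D_kA}\nu-\langle J,D_kW\rangle-mD_km,
$$
so that $|D\nu|/\nu\le8\eta\delta^{-2}$. Since $Y$ is a Hessian,
$\Div Y=D\tr Y$, which means that
$$
\Div W=D\tr W+(I\tr W-W)D\nu/\nu .
$$
Hence $|\Div W|\le17\eta\delta^{-3}$.

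Fix a point and rotate the coordinates so that
$W=\operatorname{diag}(w_1,\dots,w_d)$ at that point. By the
Daleckii--Krein formula (see \cite[Section V.3]{Bh}),
$$
(\Div F'(W))^i=\sum_jb(w_i,w_j)D_jW^{ij},\qquad
b(w,w')=\int_0^1F''\big(w+r(w'-w)\big)\,dr .
$$
Here $0\le b\le1$ and $|b(w_i,w_j)-b(w_i,0)|\le|w_j|/\delta$. Replacing
$b(w_i,w_j)$ by $b(w_i,0)$ and applying the Cauchy--Schwarz inequality to
the error, we find
$$
|\Div F'(W)|\le|\Div W|+\delta^{-1}|W|\,|DW|\le18\eta\delta^{-3}.
$$
By \eqref{grad} it follows that
$|\Div J|\le36\eta\delta^{-3}=\delta P$. \qed

\begin{lemma}\label{flow}
Let $\delta\in(0,1]$, $\varphi\in[0,\pi/2]$, and
$\beta=(2^{-1/2}+7\delta)^{-1}$. Take $A$ from Lemma \ref{gauge} with
$\theta_+=\cos\varphi+\delta$ and $\theta_-=-\sin\varphi-\delta$. If
$u\in C_0^\infty(\bR^{d+1})$ and $|\Delta u-\partial_tu|<\beta$, then
$$
\int_{\bR^{d+1}}\big(e^{A(D^2u)}-1\big)
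\le\frac N\delta\int_{\bR^{d+1}}|\Delta u-\partial_tu|^2 .
$$
\end{lemma}

Proof. \emph{Step 1. The nonlinearity.} Apply Lemma \ref{ode} with
$$
c=(\cos\varphi-\sin\varphi)/2,\qquad
\sigma=(\cos\varphi+\sin\varphi)/2+6\delta .
$$
Then $S\le2^{-1/2}+6\delta$, so on $[-\beta,\beta]$ we have
\begin{equation}\label{phi}
\Phi\ge\delta/N,\qquad0<-\Phi''\le N,\qquad\kappa>0 .
\end{equation}
Zero and all eigenvalues of $A'$ lie in the interval
$|\theta-c|\le\sigma-2\delta$. For such $\theta$, inequality
\eqref{odeineq} remains true with $2\delta(\Phi+\kappa)$ added on the
left. We approximate $\Phi$ in $C^2[-\beta,\beta]$ and $\kappa$ in
$C[-\beta,\beta]$ by smooth functions, keeping the notation, so that
\eqref{phi} still holds and
\begin{equation}\label{key}
|2\Phi'+\theta(\Phi+\kappa)|+\delta(\Phi+\kappa)\le2\sqrt{-\kappa\Phi''},
\qquad|\theta-c|\le\sigma-2\delta .
\end{equation}
Define $h$ on $[-\beta,\beta]$ by $h(0)=0$ and
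$h'(z)=\kappa^{-1}(z)\exp(-\int_0^z\Phi'/\kappa)$. Then $h'>0$ and
\begin{equation}\label{h}
(\kappa h')'=-\Phi'h' .
\end{equation}
Extend $h$ smoothly to $\bR$ with $h'$ between two positive constants.

\emph{Step 2. The flow.} For $\varepsilon>0$ set
$$
\nabla=(D,\sqrt\varepsilon\,\partial_t),\qquad
\Delta_\varepsilon=\Delta+\varepsilon\partial_t^2,\qquad
\cL=\Delta_\varepsilon-\partial_t .
$$
Take $\varepsilon$ so small that $|\cL u|\le\beta$. Regard $u$ as a
function on a torus $\bT$, obtained from a large cube in $\bR^{d+1}$
containing its support. With a new time variable $s\ge0$ consider on
$\bT$ the problem
$$
\partial_sX=\cL h(X),\qquad X|_{s=0}=\cL u .
$$
This scalar quasilinear equation is uniformly parabolic. By the
classical theory \cite[Chapter V]{LSU} it has a smooth solution,
$|X|\le\beta$ by the maximum principle, and each derivative of $X$ is
bounded uniformly in $s$. Moreover, $\int_\bT X=0$ and
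$\partial_s\int_\bT X^2=-2\int_\bT h'(X)|\nabla X|^2$. By Poincar\'e's
inequality and interpolation, $X\to0$ with all derivatives as
$s\to\infty$.

Put $u_s=u+\int_0^sh(X)\,ds'$ and $Y=D^2u_s$. Then $\cL u_s=X$, and hence
\begin{equation}\label{Y}
\partial_sY=D^2h(X),\qquad\partial_tY=\Delta_\varepsilon Y-D^2X .
\end{equation}
Since $\cL$ is elliptic on $\bT$ and annihilates only constants, $Y\to0$
uniformly as $s\to\infty$.

\emph{Step 3. Monotonicity.} We show that
$V(s)=\int_\bT e^{A(Y)}\Phi(X)$ is nondecreasing. Below $A$ and $J=A'$
are evaluated at $Y$, and $\Phi,\kappa,h$ at $X$. By \eqref{h} and
\eqref{Y}, the term of $V'$ coming from $\partial_t$ is
$$
-\int_\bT e^A\Phi'h'\partial_tX=\int_\bT e^A\partial_t(\kappa h')
=-\int_\bT e^A\kappa h'\langle J,\Delta_\varepsilon Y-D^2X\rangle .
$$
Consequently,
$$
V'=\int_\bT e^A\big[\Phi'\Delta_\varepsilon h+\Phi\langle J,D^2h\rangle
-\kappa h'\langle J,\Delta_\varepsilon Y\rangle
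+\kappa h'\langle J,D^2X\rangle\big].
$$
Set
$$
\alpha=\nabla A,\qquad\omega=\nabla X,\qquad
P^2=|\alpha|^2+\sum_{k=1}^{d+1}\langle\nabla_kJ,\nabla_kY\rangle .
$$
Each term of the sum is nonnegative, since $A$ is convex. Extend $J$ and
$\Div J$ by zero entries in the $t$-direction, and put
$\Theta=\alpha\cdot J\omega+\Div J\cdot\omega$. After one integration by
parts, and by \eqref{h}, the four terms of $V'$ become the integrals of
$e^Ah'$ times
\begin{align*}
&-\Phi'\alpha\cdot\omega-\Phi''|\omega|^2,
&&-\Phi\Theta-\Phi'\omega\cdot J\omega,\\
&\ \kappa P^2-\Phi'\alpha\cdot\omega,
&&-\kappa\Theta+\Phi'\omega\cdot J\omega,
\end{align*}
respectively. Their sum is
$$
\kappa P^2-\Phi''|\omega|^2
-\alpha\cdot\big(2\Phi'I+(\Phi+\kappa)J\big)\omega
-(\Phi+\kappa)\Div J\cdot\omega .
$$
We have $|\alpha|\le P$, and $|\Div J|\le\delta P$ by Lemma
\ref{gauge}\,(iii). So by \eqref{key} the sum is at least
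$$
\kappa P^2-\Phi''|\omega|^2-2\sqrt{-\kappa\Phi''}\,P|\omega|\ge0 .
$$

\emph{Step 4. Conclusion.} We have shown that
$V(0)\le V(\infty)=\Phi(0)|\bT|$. Since $\int_\bT X=0$, at $s=0$ this
gives
$$
\int_\bT(e^A-1)\Phi(X)\le\int_\bT\big(\Phi(0)+\Phi'(0)X-\Phi(X)\big)
\le N\int_\bT|\cL u|^2 .
$$
It remains to use $A\ge0$ and \eqref{phi} and to let
$\varepsilon\downarrow0$. \qed

\medskip
{\bf Proof of Theorem \ref{t2}}. By Example \ref{stairs} and Lemma
\ref{shift} we only need \eqref{exp} for $a=I$. We prove it for
$u=\cR f$ with any $f\in L_2(Q)$ such that $|f|\le1$. Replacing $\delta$
by $\delta/7$, we may assume that $\beta$ is the number from Lemma
\ref{flow}.

Let $A_j$ correspond in that lemma to $\varphi=j\delta$, where
$0\le j\le\pi/(2\delta)$. For $Y\ne0$ the squares of the eigenvalues of
$Y/|Y|$ add up to one, so these eigenvalues lie in
$[-\sin\varphi,\cos\varphi]$ for some $\varphi\in[0,\pi/2]$. By Lemma
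\ref{gauge}\,(i), $A_j(Y)\ge|Y|-M$ for at least one $j$. Considering
$|Y|\le1$ and $|Y|>1$ separately, we obtain
$$
\Psi(|Y|)\le e^M\Big(|Y|^2+\sum_j\big(e^{A_j(Y)}-1\big)\Big).
$$
Let $v\in C_0^\infty(\bR^{d+1})$ and $|\partial_tv-\Delta v|<1$. Lemma
\ref{flow} and the $L_2$-estimate \eqref{energy}, applied to $\beta v$,
give
\begin{equation}\label{compact}
\int_{\bR^{d+1}}\Psi(\beta|D^2v|)
\le N\delta^{-2}e^M\int_{\bR^{d+1}}|\partial_tv-\Delta v|^2,
\end{equation}
and the constant here does not exceed $\exp(N\delta^{-8})$.

Next let $f\in C_0^\infty(Q)$, $|f|<1$, and let $u$ be its heat potential
in $\bR^{d+1}$. As $r=|t|^{1/2}+|x|\to\infty$ we have $u=O(r^{-d})$ and
$Du=O(r^{-d-1})$. Take $\eta\in C_0^\infty(\bR^{d+1})$ equal to one near
the origin and set $v=u\,\eta(t/R^2,x/R)$. Then $\partial_tv-\Delta v-f$
is $O(R^{-d-2})$ and is supported in a set of measure $O(R^{d+2})$.
Letting $R\to\infty$ in \eqref{compact} yields \eqref{exp}. Any
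$f\in L_2(Q)$ with $|f|\le1$ is an $L_2$-limit of such functions, so the
general case follows from \eqref{energy} and Fatou's lemma. \qed

\section{Proof of Theorem \ref{t3}}\label{s6}

The lower bound is in Example \ref{stairs}. The bound $p-1$ follows from
Corollary \ref{rough} and Lemma \ref{shift}. For the remaining bound we
may therefore assume that $p\ge4$ and $u=\cR f$.

Take $\delta$ and $\beta$ as in Theorem \ref{t2}, and write
$$
f=\int_0^\infty f_\lambda\,d\lambda,\qquad
f_\lambda=I_{|f|>\lambda}\sign f,\qquad m(\lambda)=|\{|f|>\lambda\}| .
$$
Let $O\subset Q$ have measure $r\in(0,\infty)$, and let $y_\lambda$ be
the average of $|D^2\cR f_\lambda|$ over $O$. By \eqref{energy},
$y_\lambda\le(m(\lambda)/r)^{1/2}$. In Section \ref{s5} we proved
\eqref{exp} for nonsmooth free terms as well, so Jensen's inequality
gives
$$
\Psi(\beta y_\lambda)\le\exp(N\delta^{-8})\,m(\lambda)/r .
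$$
We use the first estimate if $r\ge m(\lambda)$. Otherwise we use the
second one together with $e^y\le2\Psi(y)+2$. In both cases
\begin{align*}
y_\lambda&\le\beta^{-1}\ln^+\frac{m(\lambda)}r
+N\delta^{-8}\min\Big(1,\frac{m(\lambda)}r\Big)^{1/2}\\
&=\beta^{-1}\int_1^\infty I_{rz<m(\lambda)}\frac{dz}z
+N\delta^{-8}\int_0^1I_{rz<m(\lambda)}\frac{dz}{2\sqrt z} .
\end{align*}
Denote decreasing rearrangements by an asterisk, and recall that
$f^*(r)=\int_0^\infty I_{r<m(\lambda)}\,d\lambda$. Integrating in
$\lambda$ and taking the supremum over $O$, we get
$$
|D^2u|^*(r)\le\beta^{-1}\int_1^\infty f^*(rz)\frac{dz}z
+N\delta^{-8}\int_0^1f^*(rz)\frac{dz}{2\sqrt z} .
$$
The norm of $r\mapsto f^*(rz)$ in $L_p(0,\infty)$ is $z^{-1/p}\|f\|_p$.
Hence, by Minkowski's inequality,
$$
H_p(d)\le\frac p\beta+N\delta^{-8}
=\frac p{\sqrt2}+p\delta+N\delta^{-8}.
$$
The choice $\delta=p^{-1/9}$ completes the proof. \qed

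\section{Possible extensions}\label{s7}

\begin{remark}
The Jensen argument in Lemma \ref{shift} does not use the law of $b_t$.
Our upper bounds therefore hold, with the same constants, for
$u(t,x)=E\,(\cR\tilde f)(t,x+b_t)$ whenever $b_t$ is a measurable process
with bounded trajectories. Processes with independent increments lead in
this way to equations with an additional non-local term, like those in
\cite[Section 7]{KP}.
\end{remark}

\begin{remark}
Two cases are left open. For $p<2$ and $d\le2$ our only upper bound is
$H_p(d)\le1/(p-1)$, since the proof of Lemma \ref{major} needs
$\tau\le1/2$. For $p>2$ and $d\ge2$ we expect the lower bound in Theorem
\ref{t3} to be the exact value, but we have proved this only to leading
order. The function $h$ of Section \ref{s5} is adapted to one size of the
free term, and this is why we had to pass through bounded $f$. An exact
result would seem to require a flow $\partial_su=h(\cL u,D^2u)$ with a
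homogeneous $h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agazzi, K. Astala, R. Ba\~nuelos, et al.,
{\em Sharp higher integrability theory, Part I: The $L^p$-norm of the
Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{BM} A. Baernstein II and S. Montgomery-Smith,
{\em Some conjectures about integral means of $\partial f$ and
$\bar\partial f$}, in: Complex analysis and differential equations
(Uppsala, 1997), Uppsala Univ., 1999, 92--109.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi, and A. Volberg,
{\em The Br\'ezis--Strauss decomposition and its applications},
arXiv:2612.06870.

\bibitem{Bh} R. Bhatia, {\em Matrix analysis}, Springer, New York, 1997.

\bibitem{BJV} N. Boros, P. Janakiraman, and A. Volberg,
{\em Perturbation of Burkholder's martingale transform and
Monge--Amp\`ere equation}, arXiv:1102.3905.

\bibitem{BSV} N. Boros, L. Sz\'ekelyhidi Jr., and A. Volberg,
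{\em Laminates meet Burkholder functions}, arXiv:1109.4865.

\bibitem{BS} H. Br\'ezis and W. A. Strauss,
{\em Semi-linear second-order elliptic equations in $L^1$},
J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{Bu} D. L. Burkholder,
{\em Differential subordination of harmonic functions and martingales},
Lecture Notes in Math. 1384, Springer, Berlin, 1989, 1--23.

\bibitem{EGH} M. Egert, J. Giesselmann, and M. Hoffmann,
{\em Quantitative maximal $L^p$-regularity for generators of real
contraction semigroups}, arXiv:2610.23357.

\bibitem{KP} N. V. Krylov and E. Priola,
{\em Poisson stochastic process and basic Schauder and Sobolev estimates
in the theory of parabolic equations}, Arch. Ration. Mech. Anal. 225
(2017), 1089--1126; arXiv:1607.00957.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and
N. N. Ural'tseva, {\em Linear and quasi-linear equations of parabolic
type}, Amer. Math. Soc., Providence, RI, 1968.

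\bibitem{MMP} L. Marino, S. Menozzi, and E. Priola,
{\em Poisson process and sharp constants in $L^p$ and Schauder estimates
for a class of degenerate Kolmogorov operators}, arXiv:2107.06012.

\bibitem{NV} F. Nazarov and A. Volberg,
{\em Heating of the Ahlfors--Beurling operator, and estimates of its
norm}, St. Petersburg Math. J. 15 (2004), 563--573.

\bibitem{OSS} Y. Ouyang, D. Spector, and C. B. Stockdale,
{\em A dimension-free weak-type $(1,1)$ bound for the vector Riesz
transform on $\bR^n$}, arXiv:2608.18068.

\end{thebibliography}

\end{document}
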